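\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Symbolic Rees algebras of monomial ideals]
{Symbolic Rees algebras of monomial ideals\\ and Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herzog, Hibi and Trung that the
algebra $\bigoplus_{k\geq 0}(I^k:J^\infty)t^k$ is finitely generated for all
monomial ideals $I$ and $J$. When the saturation exponent is treated as an
unknown, the monomials of this algebra are described by one system of
equations, read off from the generators of $I$ and $J$. The finitely many
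minimal solutions of the system yield generators of the algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and let $I$ and $J$ be ideals of $S=K[x_1,\ldots,x_n]$.
The saturation $I^k:J^\infty$ consists of the polynomials $f$ such that
$fJ^e\subset I^k$ for some $e$. These ideals form a graded $S$-algebra
\[
A=\bigoplus_{k\geq 0}(I^k:J^\infty)t^k\subset S[t],
\]
the {\em symbolic Rees algebra of $I$ with respect to $J$}. Suitable choices
of $J$ give the saturated powers and the ordinary symbolic powers of $I$.

Roberts \cite{Ro} showed that symbolic Rees algebras can fail to be
Noetherian. On the positive side, Lyubeznik \cite{L} proved in 1988 that the
ordinary symbolic Rees algebra of a squarefree monomial ideal is finitely
generated. Herzog, Hibi and Trung \cite[Theorem 3.2]{HHT} then proved that
$A$ is finitely generated whenever $I$ and $J$ are monomial ideals. The
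purpose of this note is to give a simpler proof of their theorem.

The proof in \cite{HHT} has two parts. The first reduces the problem to an
algebra of the form $\bigoplus_k(Q_1^k\cap\cdots\cap Q_s^k)t^k$ with monomial
ideals $Q_i$. It uses Brodmann's theorem \cite{B} on the associated primes of
large powers, primary decomposition, and a finiteness criterion in terms of
Veronese subalgebras. The second part handles such algebras by showing, with
the help of rational cones, that finite intersections of finitely generated
affine semigroups are finitely generated.

For ordinary symbolic powers the first part can be shortened by the formulas
of Cooper, Embree, H\`a and Hoefel \cite[Theorem 3.7]{CEHH} and of Gimenez,
Mart\'inez-Bernal, Simis, Villarreal and Vivares \cite[Lemma 2]{GMSVV}. The
resulting proof \cite[Proposition 2]{GMSVV} still quotes the second part from
\cite{HHT}. Das and Roy \cite[Theorem 1.2]{DR} use a projection argument to
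extend the theorem to products of powers of several monomial ideals and to
arbitrary $J$.

Our proof needs neither a formula for $I^k:J^\infty$ as an intersection of
powers nor a theorem on such intersections. If $g_1,\ldots,g_r$ are monomials
generating $J$, then a monomial $u\in S[t]$ lies in $A$ exactly when, for some
$e$, each $ug_j^e$ is a product of generators of the Rees algebra $S[It]$.
We record in one vector the exponents of $u$, the exponents in these products,
and the number $e$. If one such vector is componentwise below another, their
difference is again such a vector. Dickson's lemma then finishes the proof.

The method of adding unknowns and passing to minimal solutions is classical.
It goes back to Gordan \cite{G} and Dickson \cite{D}, and it is the usual way
of intersecting semilinear sets, see Ginsburg and Spanier \cite{GS} and
Eilenberg and Sch\"utzenberger \cite{ES}. Closer to our subject, Fields
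\cite{F} proved that $\bigoplus_{k,l}(I^k\cap J^l)$ is finitely generated for
monomial ideals, and Enescu and Malec \cite[Section 2]{EM} described this
algebra by linear Diophantine equations when the ideals are principal. What
we add is the observation that the method applies directly to the definition
of $A$, once $J^e$ is replaced by $(g_1^e,\ldots,g_r^e)$ and $e$ is counted
among the unknowns.

In Section 1 we recall the classical finiteness lemma, with its proof.
In Section 2 we prove the theorem, using only this lemma. We then specialize
to saturated and ordinary symbolic powers, and explain the choice of equations
by two examples.

\section{A finiteness lemma}

We write $\NN=\{0,1,2,\ldots\}$ and denote by $z(i)$ the $i$th entry of
$z\in\NN^d$. The relation $z'\leq z$ means that $z'(i)\leq z(i)$ for all $i$.
The following statement is a well-known form of Gordan's lemma. The second
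paragraph of its proof is the standard proof of Dickson's lemma.

\begin{Lemma}\label{finite}
Let $H$ be a subset of $\NN^d$ such that $z-z'\in H$ whenever $z,z'\in H$ and
$z'\leq z$. Then there is a finite set $M\subset H$ such that every nonzero
element of $H$ is a sum of elements of $M$, repetitions being allowed.
\end{Lemma}

\begin{proof}
Let $M$ be the set of minimal elements of $H\setminus\{0\}$. For a nonzero
$z\in H$ choose $z'\in M$ with $z'\leq z$. Then $z-z'\in H$, and induction on
the sum of the entries shows that $z$ is a sum of elements of $M$.

Any infinite sequence in $\NN$ has an infinite non-decreasing subsequence:
take a smallest term, then a smallest one among the later terms, and so on.
If there were an infinite sequence of distinct elements of $M$, we could apply
this to the $d$ entries in turn and obtain two distinct comparable elements of
$M$. This contradicts minimality, so $M$ is finite.
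\end{proof}

\section{Symbolic Rees algebras}

For $a\in\NN^n$ we set $x^a=x_1^{a(1)}\cdots x_n^{a(n)}$. Recall that a
polynomial lies in an ideal generated by monomials if and only if each of its
terms is divisible by one of these monomials.

\begin{Theorem}[Herzog, Hibi and Trung]\label{main}
For any monomial ideals $I,J\subset S$, the algebra
$A=\bigoplus_{k\geq 0}(I^k:J^\infty)t^k$ is generated over $K$, and hence over
$S$, by finitely many monomials.
\end{Theorem}

\begin{proof}
Let $I=(f_1,\ldots,f_m)$ and $J=(g_1,\ldots,g_r)$ with monomials $f_i$ and
$g_j$. The monomials $x^at^k$ with $x^a\in I^k$ are exactly the products
\[
y^c=x_1^{c(1)}\cdots x_n^{c(n)}(f_1t)^{c(n+1)}\cdots(f_mt)^{c(n+m)},
\qquad c\in\NN^{n+m}.
\]
Since $J^{re+1}\subset(g_1^e,\ldots,g_r^e)\subset J^e$, a polynomial $f$ lies
in $I^k:J^\infty$ if and only if there is an $e\in\NN$ with $fg_j^e\in I^k$
for all $j$. This condition passes from $f$ to each of its terms. Hence $A$ is
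the $K$-span of those monomials $x^at^k$ for which
\begin{equation}\label{system}
x^at^kg_j^e=y^{c_j},\qquad j=1,\ldots,r,
\end{equation}
holds with some $e\in\NN$ and $c_1,\ldots,c_r\in\NN^{n+m}$.

Let $H\subset\NN^{n+2+r(n+m)}$ be the set of all solutions
$z=(a,k,e,c_1,\ldots,c_r)$ of (\ref{system}), and put $u_z=x^at^k$. If
$z,z'\in H$ and $z'\leq z$, then dividing the equations for $z$ by those for
$z'$ shows that $z-z'\in H$. Let $M\subset H$ be the finite set given by
Lemma \ref{finite}. The monomials $u_z$ with $z\in H$ span $A$, and we have
$u_0=1$ and $u_{z+z'}=u_zu_{z'}$. Therefore $A=K[u_z\mid z\in M]$.
\end{proof}

The statement of \cite[Theorem 3.2]{HHT} singles out two special cases. The
{\em saturated powers} of $I$ are the ideals $I^k:\mm^\infty$, where
$\mm=(x_1,\ldots,x_n)$. The {\em ordinary symbolic power} $I^{(k)}$ is the
intersection of the primary components of $I^k$ at the minimal primes of $I$,
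with $I^{(0)}=S$.

\begin{Corollary}\label{ordinary}
If $I$ is a monomial ideal, then $\bigoplus_{k\geq 0}(I^k:\mm^\infty)t^k$ and
$\bigoplus_{k\geq 0}I^{(k)}t^k$ are finitely generated.
\end{Corollary}

\begin{proof}
For the first algebra take $J=\mm$. For the second, consider the finitely many
primes generated by variables which contain $I$ and are not minimal over $I$.
Let $J$ be their intersection, with $J=S$ if there are none. This is a
monomial ideal. A minimal prime of $I$ contains none of these primes, so it
does not contain $J$. Every embedded prime of $I^k$ does contain $J$, because
the associated primes of a monomial ideal are generated by variables
\cite[Section 1.3]{HH}. Saturation by $J$ removes from a primary decomposition
exactly the components whose primes contain $J$
\cite[Proposition 3.13]{Ei}. Thus $I^{(k)}=I^k:J^\infty$ for all $k$, and
Theorem \ref{main} applies.
\end{proof}

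Lemma \ref{finite} cannot in general be applied to the exponent vectors
$(a,k)$ alone. This is the reason for keeping $e$ and the $c_j$.

\begin{Example}
Let $I=(x_1x_2,x_1x_3,x_2x_3)$ and $J=(x_1,x_2,x_3)$. The equation
\[
x_1x_2x_3t^2\cdot x_1=(x_1x_2t)(x_1x_3t)
\]
and the two symmetric ones form a solution of (\ref{system}) with $e=1$, so
$x_1x_2x_3t^2\in A$. This monomial is divisible in $S[t]$ by $x_1x_2t\in A$.
But the quotient $x_3t$ is not in $A$, since $I$ contains no power of $x_3$.
\end{Example}

The passage from $J^e$ to $(g_1^e,\ldots,g_r^e)$ also matters. Let $s$ be a
new variable. With $x^as^et^k$ in place of $u_z$, the proof of Theorem
\ref{main} shows that the bigraded algebra
\[
\bigoplus_{e,k\geq 0}\bigl(I^k:(g_1^e,\ldots,g_r^e)\bigr)s^et^k
\]
is finitely generated. The analogous statement for the ideals $I^k:J^e$ is
false.

\begin{Example}
Let $I=(x_1^2,x_2^2)$, $J=(x_1,x_2)$ and
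$B=\bigoplus_{e,k\geq 0}(I^k:J^e)s^et^k$. For $k\geq 1$ every monomial of
degree $2k+1$ in $x_1,x_2$ lies in $I^k$, while $x_1^{2k-1}x_2$ does not. So
for $k\geq 1$ we have $s^et^k\in B$ if and only if $e\geq 2k+1$.

Suppose that $s^{2k+1}t^k$, with $k\geq 1$, is a product of two monomials of
$B$ different from $1$. If both factors involve $t$, the product has degree at
least $2k+2$ in $s$. If one factor is a power of $s$, the other is $s^et^k$
with $e\leq 2k$. Both cases are impossible. Since $B$ is spanned by monomials
and infinitely many of them are indecomposable, $B$ is not finitely generated.
\end{Example}

\begin{Remark}
We have not used \cite[Corollary 1.3]{HHT}, the finite generation of
$\bigoplus_k(I_1^k\cap\cdots\cap I_r^k)t^k$ for monomial ideals
$I_1,\ldots,I_r$. It follows from Lemma \ref{finite} in the same way: omit $e$
and the factors $g_j^e$ from (\ref{system}), and form the right-hand side of
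the $j$th equation with the generators of $I_j$. This is the classical
intersection argument mentioned in the introduction. When the $I_j$ are powers
of primes generated by variables, it gives the finite generation of the vertex
cover algebras of \cite[Section 4]{HHT}.
\end{Remark}

\end{document}
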